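\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bx}{\mathbin{\square}}

\begin{document}
\title[Pretty good state transfer among corners]{Pretty good state transfer
among the corners of a path product: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan and Sin classified the cartesian products of paths in which a
continuous-time quantum walk has pretty good state transfer between every
two corners. We give a short proof of their theorem by counting gaps
between consecutive eigenvalues of the factors.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be the adjacency matrix of a finite simple graph $X$. The unitary
matrices $U(t)=\exp(-itA)$, $t\in\R$, describe the continuous-time quantum
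walk on $X$. Two vertices $a$ and $b$ admit {\it pretty good state
transfer} (PGST) if $|U(t)_{b,a}|$ tends to $1$ along some sequence of
times, and {\it perfect state transfer} if the value $1$ is attained. Both
relations are equivalence relations. Kay \cite{K11} showed that perfect
state transfer never links more than two vertices, whereas Pal and
Bhattacharjya \cite[Example 4.1]{PB} found four PGST-equivalent vertices in
the cartesian product $P_2\bx P_3$. Here $P_n$ is the path with vertices
$1,\dots,n$, and we always take $n\ge2$. The four vertices are the
{\it corners}, that is, the vertices all of whose coordinates are ends of
their paths.

Godsil, Kirkland, Severini and Smith \cite{GKSS} proved that the ends of
$P_n$ are PGST-equivalent exactly when $n+1$ is a power of $2$, a prime or
twice a prime. Chan and Sin \cite{CS} went on to determine the path
products whose corners are all PGST-equivalent, and so obtained equivalence
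classes of unbounded size. State transfer in more general products has
since been studied in \cite{CDMTW}, but we know of no other proof of this
classification.

The proof in \cite{CS} applies a criterion of Banchi, Coutinho, Godsil and
Severini \cite[Theorem 2]{BCGS}, which extends work of Vinet and Zhedanov
\cite{VZ}, to the spectrum of the whole product. It first decides when the
corners are strongly cospectral, by a study of eigenvalue multiplicities.
It then excludes transfer in six lemmas, using explicit block matrices, and
establishes transfer in five more.

We shall work instead with the gaps between consecutive eigenvalues of each
factor. In Section~\ref{background}, Kronecker's theorem turns the problem
into a parity condition on these gaps, in which strong cospectrality and
the eigenspaces of the product play no part. In Section~\ref{rational} we
show that, for the relevant paths $P_n$, a rational number $x$ can only be
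written as a signed sum of exactly $x\lfloor n/2\rfloor/2$ gaps, counted
with sign. This one formula accounts for both congruences in the theorem,
and it gives their necessity (Section~\ref{negative}) as well as their
sufficiency (Section~\ref{positive}).

Several ingredients come from earlier work. Conditions on consecutive gaps
are standard for perfect state transfer on chains \cite{K10}, and were used
in \cite{GKSS} to exclude pretty good state transfer on a single path. From
\cite{CS} we take the ideas of separating the factors by intersecting
cyclotomic fields, and of comparing the alternating sums of eigenvalues in
two factors. However, we assume no result on state transfer, not even the
classification for a single path. The theorem to be proved is the
following.

\begin{theorem}[{Chan and Sin \cite[Theorem 1.1]{CS}}]\label{main}
Let $X$ be a cartesian product of two or more paths. The corners of $X$ are
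all PGST-equivalent if and only if, with its factors suitably ordered, $X$
is one of
\begin{enumerate}
\item $P_{2^e-1}\bx P_{p-1}$;
\item $P_{2^e-1}\bx P_{2p-1}$;
\item $P_{p_1-1}\bx\cdots\bx P_{p_h-1}\bx P_{2q_1-1}\bx\cdots\bx P_{2q_k-1}$;
\item $P_{2^e-1}\bx P_{p_1-1}\bx\cdots\bx P_{p_h-1}\bx
       P_{2q_1-1}\bx\cdots\bx P_{2q_k-1}$.
\end{enumerate}
Here $e\ge2$, $p$ is any odd prime, $h,k\ge0$, and
$p_1,\dots,p_h,q_1,\dots,q_k$ are distinct primes with every
$p_j\equiv1\pmod 8$ and every $q_j\equiv1\pmod 4$.
\end{theorem}

The assumption of at least two factors is made in the proof in \cite{CS},
and $P_4$ shows that it is needed. For a single factor our argument yields
the theorem of \cite{GKSS}.

\section{Notation and a parity criterion}\label{background}

We use Kronecker's approximation theorem in the following form
\cite[Chapter 3]{LZ}.

\begin{theorem}[Kronecker]\label{kronecker}
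Let $\lambda_1,\dots,\lambda_s$ be real numbers and let
$\omega_1,\dots,\omega_s$ be complex numbers of modulus $1$. There is a
sequence of real numbers $t$ along which $e^{it\lambda_r}\to\omega_r$ for
every $r$ if and only if $\prod_r\omega_r^{\ell_r}=1$ for all integers
$\ell_1,\dots,\ell_s$ with $\sum_r\ell_r\lambda_r=0$. \qed
\end{theorem}

We also need two textbook facts about the field $K_u=\Q(e^{2\pi i/u})$: the
minimal polynomial of $e^{2\pi i/u}$ over $\Q$ is the cyclotomic polynomial
$\Phi_u$, and $K_u\cap K_v=K_{\gcd(u,v)}$.

For the path $P_n$ put
\[
N=n+1,\qquad m=\lfloor n/2\rfloor,\qquad \zeta=e^{i\pi/N}.
\]
Its eigenvalues, and corresponding orthonormal eigenvectors, are
\[
\theta_r=\zeta^r+\zeta^{-r}=2\cos\frac{r\pi}{N},\qquad
v_r(a)=\sqrt{\frac2N}\,\sin\frac{ar\pi}{N}\qquad(1\le r\le n).
\]
Thus $\theta_{N-r}=-\theta_r$, and the positive eigenvalues are
$\theta_1,\dots,\theta_m$.

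The {\it gaps} of $P_n$ are the numbers $\delta_r=\theta_r-\theta_{r+1}$,
$1\le r\le n-1$. A {\it gap sum} for $P_n$ is an expression
$\sum_r\ell_r\delta_r$ with integer coefficients, and the {\it weight} of
this expression is $\sum_r\ell_r$. For example, $\theta_r-\theta_s$ is a
gap sum of weight $s-r$, by telescoping.

From now on $X=P_{n_1}\bx\cdots\bx P_{n_d}$, where $d\ge1$, and we write
$N_j=n_j+1$ and $m_j=\lfloor n_j/2\rfloor$.

\begin{lemma}\label{criterion}
The corners of $X$ are all PGST-equivalent if and only if, in every
equation
\begin{equation}\label{relation}
x_1+\cdots+x_d=0,\qquad\text{$x_j$ a gap sum for $P_{n_j}$},
\end{equation}
each $x_j$ has even weight.
\end{lemma}

\begin{proof}
First let $a$ and $b$ be ends of one path $P_n$. Put $\sigma=1$ if $a=b$
and $\sigma=-1$ otherwise. The numbers $\mu_r=v_r(1)^2$ are positive and
have sum $1$. As $v_r(n)=(-1)^{r-1}v_r(1)$, we have
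$U(t)_{b,a}=\sum_r\mu_rz_r$ with $z_r=\sigma^{r-1}e^{-it\theta_r}$, and so
\[
1-|U(t)_{b,a}|^2=\sum_{r<s}\mu_r\mu_s|z_r-z_s|^2 .
\]
Since $z_{r+1}/z_r=\sigma e^{it\delta_r}$, it follows that
$|U(t)_{b,a}|\to1$ along a sequence of times if and only if
$e^{it\delta_r}\to\sigma$ for all $r$.

Now let $a$ and $b$ be corners of $X$, and define $\sigma_j$ from their
$j$-th coordinates in the same way. The matrix $U(t)$ of $X$ is the tensor
product of those of its factors, whose entries have modulus at most $1$.
Hence $a$ and $b$ are PGST-equivalent if and only if there is one sequence
of times along which $e^{it\delta}\to\sigma_j$ for every $j$ and every gap
$\delta$ of $P_{n_j}$. By Theorem~\ref{kronecker}, this means that
$\prod_j\sigma_j^{w_j}=1$ for every equation \eqref{relation}, where $w_j$
is the weight of $x_j$. The lemma follows, because every choice of the
signs $\sigma_j$ arises from some pair of corners.
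\end{proof}

\section{Rational gap sums of a path}\label{rational}

The next lemma contains all the arithmetic of a single path that the
congruences depend on. The independence of $\theta_1,\dots,\theta_m$, which
we obtain along the way, is due to \cite{GKSS}. The identities
\eqref{one} and \eqref{two} are also used in \cite{CS}, and divisibility by
$\Phi_{2N}$ is used in a similar way in \cite{BCGS}.

\begin{lemma}\label{weight}
Suppose that $N$ is a power of $2$, an odd prime or twice an odd prime.
\begin{enumerate}
\item[(a)] If a gap sum for $P_n$ has a rational value $x$, then $x$ is an
integer and the weight is $xm/2$.
\item[(b)] If $N$ is a power of $2$, the only such value is $0$.
\item[(c)] If $N$ is not a power of $2$, then $2$ is such a value, and so
is $1$ when $m$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
Every gap sum is an integer combination of $\theta_1,\dots,\theta_m$. It is
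therefore an algebraic integer, and an integer if it is rational. A
relation $a_0+\sum_{r=1}^ma_r\theta_r=0$ with rational coefficients holds
exactly when $\Phi_{2N}$ divides the polynomial
\[
a_0z^m+\sum_{r=1}^ma_r(z^{m+r}+z^{m-r}),
\]
whose degree is at most $2m$. If $N$ is a power of $2$, then
$\Phi_{2N}=z^N+1$ has degree $2m+2$. So $1,\theta_1,\dots,\theta_m$ are
linearly independent over $\Q$, which proves (b). Otherwise $N=cp$, where
$c\in\{1,2\}$ and $p$ is an odd prime, and
$\Phi_{2N}=1-z^c+z^{2c}-\cdots+z^{(p-1)c}$ has degree $(p-1)c=2m$. Up to a
scalar there is then exactly one nontrivial relation, namely
\begin{equation}\label{one}
1=\theta_c-\theta_{2c}+\theta_{3c}-\cdots\pm\theta_m .
\end{equation}

In both cases $\theta_1,\dots,\theta_m$ are linearly independent over $\Q$,
so we can define a $\Q$-linear function $w$ on their span by
\[
w(\theta_r)=N/2-r\qquad(1\le r\le m).
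\]
Both sides change sign when $r$ is replaced by $N-r$, and vanish if
$r=N/2$, so the formula holds for $1\le r\le n$. Thus $w(\delta_r)=1$ for
all $r$, and {\it a gap sum with value $x$ has weight $w(x)$}. In view of
(b), this proves (a) when $N$ is a power of $2$.

Let $N=cp$. Rewrite each $\theta_r$ in \eqref{one} as $-\theta_{N-r}$ and
add the result to \eqref{one}. This gives
\begin{equation}\label{two}
2=(\theta_c-\theta_{2c})+(\theta_{3c}-\theta_{4c})+\cdots
 +(\theta_{(p-2)c}-\theta_{(p-1)c}),
\end{equation}
a gap sum of weight $c(p-1)/2=m$. Hence $w(2)=m$, and (a) follows by
linearity. To finish (c), let $m$ be even. If $c=1$, the $m$ terms on the
right of \eqref{one} pair off into gaps. If $c=2$, each term is already a
gap sum, because $\theta_p=0$ and so $\theta_r=\theta_r-\theta_p$.
\end{proof}

\section{Products without pretty good state transfer among all corners}
\label{negative}

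We shall see that the corners of $X$ are all PGST-equivalent precisely when
the following three conditions hold.
\begin{enumerate}
\item[(A)] Each $N_j$ is a power of $2$, an odd prime or twice an odd
prime.
\item[(B)] $\gcd(N_j,N_l)\le2$ whenever $j\ne l$.
\item[(C)] If $j\ne l$ and neither $N_j$ nor $N_l$ is a power of $2$, then
$4$ divides $m_j$ and $m_l$.
\end{enumerate}
We begin with necessity. The argument for (A) is that of \cite{GKSS}, with
the cosine identity in the form given in \cite{vB}. The argument for (B)
uses the same common eigenvalues as \cite[Section 3]{CS}.

\begin{lemma}\label{necessary}
If the corners of $X$ are all PGST-equivalent, then {\rm(A)}, {\rm(B)} and
{\rm(C)} hold.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{criterion} to equations involving one or two factors,
taking all coefficients in the other factors to be zero.

(A) Suppose that some factor $P_n$ has $N=cp$, with $p$ an odd prime and
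$c\ge3$. Then $-\zeta^c$ is a $p$-th root of unity other than $1$, so
$\sum_{s=0}^{p-1}(-1)^s(\zeta^{1+sc}-\zeta^{2+sc})=0$. Adding the complex
conjugate, we get
\[
\sum_{s=0}^{p-1}(-1)^s\delta_{1+sc}=0 .
\]
The largest index is $N-c+1\le n-1$. So this is a gap sum with value $0$
and weight $1$, a contradiction.

(B) Suppose that $g=\gcd(N_j,N_l)\ge3$, and let
$y=2\cos(\pi/g)-2\cos(2\pi/g)$. In each of the two factors we have
$y=\theta_{N/g}-\theta_{2N/g}$, a gap sum of weight $N/g$. The equation
$y-y=0$ then forces the coprime integers $N_j/g$ and $N_l/g$ both to be
even, a contradiction.

(C) By (A), Lemma~\ref{weight} applies to both factors. It shows that $2$
is a gap sum for each of them, with weights $m_j$ and $m_l$. The equation
$2-2=0$ forces $m_j$ and $m_l$ to be even. By the same lemma, $1$ is now a
gap sum for each of them, with weights $m_j/2$ and $m_l/2$. The equation
$1-1=0$ forces these to be even too.
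\end{proof}

\section{Products with pretty good state transfer among all corners}
\label{positive}

For the converse we separate the factors as in \cite[Section 5]{CS}, and
then read off the weights from Lemma~\ref{weight}.

\begin{lemma}\label{sufficient}
If {\rm(A)}, {\rm(B)} and {\rm(C)} hold, then the corners of $X$ are all
PGST-equivalent.
\end{lemma}

\begin{proof}
Consider an equation \eqref{relation}. Fix $j$, and let $M$ be the least
common multiple of the $2N_l$ with $l\ne j$. By (B), $\gcd(2N_j,M)$ divides
$4$. The real number $x_j=-\sum_{l\ne j}x_l$ lies in
$K_{2N_j}\cap K_M\subseteq\Q(i)$, so it is rational. By (A) and
Lemma~\ref{weight}, $x_j$ is an integer, its weight is $x_jm_j/2$, and
$x_j=0$ if $N_j$ is a power of $2$.

If $x_j=0$, its weight is $0$. If $x_j\ne0$, then $x_l\ne0$ for some
$l\ne j$, so neither $N_j$ nor $N_l$ is a power of $2$. Then $4$ divides
$m_j$ by (C), and the weight is again even. Now apply
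Lemma~\ref{criterion}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Lemmas~\ref{necessary} and \ref{sufficient}, it remains to compare
conditions (A)--(C), for $d\ge2$, with the list in the theorem. As every
$N_j$ is at least $3$, conditions (A) and (B) together say that at most one
factor has the form $P_{2^e-1}$, $e\ge2$, and that the others have the form
$P_{p-1}$ or $P_{2q-1}$ for distinct odd primes. If there is just one of
these other factors, then (C) is vacuous and $X$ is as in (1) or (2). If
there are at least two, then (C) says that $4$ divides $m$ for each of
them. For $P_{p-1}$ we have $m=(p-1)/2$, so the condition is
$p\equiv1\pmod8$. For $P_{2q-1}$ we have $m=q-1$, so it is
$q\equiv1\pmod4$. Thus $X$ is as in (3) or (4). The same description shows
that every graph in the list satisfies (A)--(C). \qed

\medskip
Since there are infinitely many primes congruent to $1$ modulo $4$, case
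(3) supplies $2^d$ mutually PGST-equivalent vertices for every $d\ge2$.

\begin{thebibliography}{99}

\bibitem{BCGS} L. Banchi, G. Coutinho, C. Godsil and S. Severini,
{\it Pretty good state transfer in qubit chains---the Heisenberg
Hamiltonian}, J. Math. Phys. {\bf 58} (2017), 032202; arXiv:1608.04722.

\bibitem{vB} C. M. van Bommel, {\it A complete characterization of pretty
good state transfer on paths}, arXiv:1612.05603.

\bibitem{CS} A. Chan and P. Sin, {\it Pretty good state transfer among
large sets of vertices}, arXiv:2305.14276.

\bibitem{CDMTW} J. Cooper, H. De Vera, H. Monterde, S. A. Talebpour and
X. Wang, {\it Quantum walks and graph operations}, arXiv:2610.07673.

\bibitem{GKSS} C. Godsil, S. Kirkland, S. Severini and J. Smith,
{\it Number-theoretic nature of communication in quantum spin systems},
Phys. Rev. Lett. {\bf 109} (2012), 050502; arXiv:1201.4822.

\bibitem{K10} A. Kay, {\it Perfect, efficient, state transfer and its
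application as a constructive tool}, Int. J. Quantum Inf. {\bf 8} (2010),
641--676.

\bibitem{K11} A. Kay, {\it Basics of perfect communication through quantum
networks}, Phys. Rev. A {\bf 84} (2011), 022337.

\bibitem{LZ} B. M. Levitan and V. V. Zhikov, {\it Almost Periodic Functions
and Differential Equations}, Cambridge University Press, 1982.

\bibitem{PB} H. Pal and B. Bhattacharjya, {\it Pretty good state transfer
on some NEPS}, arXiv:1604.08858.

\bibitem{VZ} L. Vinet and A. Zhedanov, {\it Almost perfect state transfer
in quantum spin chains}, Phys. Rev. A {\bf 86} (2012), 052319;
arXiv:1205.4680.

\end{thebibliography}
\end{document}
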